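\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\J}{\mathscr J}
\newcommand{\R}{\mathscr R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\cS}{\mathscr S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\Sp}{\mathrm{Sp}^{\mathrm{fin}}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
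\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\title{Monoids with basic algebras of infinite finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monoid algebras, $\J$-trivial monoids, finitistic dimension, binomial algebras, transformation modules}
\subjclass[2020]{20M25, 16E10, 16G10, 55P42}

\begin{document}

\begin{abstract}
We prove that there is a finite $\J$-trivial monoid whose algebra has infinite little finitistic dimension over every field. The modules that witness this are linearizations of actions on finite sets, and the actions do not depend on the field. Thus the finitistic dimension conjecture fails for finite monoid algebras, and for algebras defined by paths and differences of paths.

More generally, given a finitely presented ring and a bimodule that is finitely generated and projective on the right, we construct a $\J$-trivial monoid over which projective dimension measures how many applications of the bimodule are needed to annihilate a module.
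\end{abstract}

\maketitle

\section{Introduction}

The algebra of a finite monoid is rarely semisimple, even over the complex numbers, and much of the modern representation theory of monoids is therefore homological. Its guiding expectation has been that the homological invariants of the algebra can be read from finite combinatorial data in the monoid.

There is good evidence for this. Nico bounded the global dimension of the algebra of a regular monoid in good characteristic~\cite{Nico}, and Putcha showed that these algebras are quasi-hereditary~\cite{Putcha}. For left regular bands, Margolis, Saliola and Steinberg expressed all $\Ext$ spaces between simple modules as cohomology of posets~\cite{MSS}. Without regularity, the general results concern low degrees. Denton, Hivert, Schilling and Thi\'ery found the quiver, the projective indecomposable modules and the Cartan matrix of a $\J$-trivial monoid~\cite{DHST}. Margolis and Steinberg found the quiver of every rectangular monoid in good characteristic, and so of every monoid with a basic complex algebra~\cite{MS}. Steinberg has recently shown that the algebras of bands and of $\R$-trivial monoids have quiver presentations over the integers~\cite{St1,St2}.

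One would like to know whether this control extends from the first step of a projective resolution to all of it. A weak form of the question asks whether, for a fixed monoid, the lengths of the finite minimal resolutions are bounded. This is the finitistic dimension conjecture~\cite{Bass} for monoid algebras. The conjecture holds for algebras with radical cube zero~\cite{GZH} and for monomial algebras~\cite{GKK}. The latter are, up to semisimple direct factors, algebras of $\J$-trivial monoids of a special kind.

For finite dimensional algebras in general, the conjecture was disproved this year by a complex algebra constructed by OpenAI~\cite{OAI}. That does not decide the question for monoids. Algebras of a given dimension vary in continuous families, whereas only finitely many of them are monoid algebras. A monoid algebra has a basis closed under multiplication, so that neither scalars nor sums are available for writing down its relations.

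In this paper we show that the conjecture fails for monoids, and that it does so in one of the most restrictive classes considered in~\cite{MS}. There are a finite $\J$-trivial monoid $M$ and finite $M$-sets $\Omega_1,\Omega_2,\ldots$ such that, over every field $k$, the modules $k\Omega_m$ have finite but unbounded projective dimensions (Theorem~\ref{t:main}). In particular, the theorem on monomial algebras becomes false as soon as one also allows relations saying that two paths are equal.

The example comes from a general statement. Let $R$ be any finitely presented ring and let $\Phi$ be an $R$-bimodule that is finitely generated and projective on the right. We construct a finite $\J$-trivial monoid, and for each finite dimensional representation $V$ of $R$ a module over its algebra. Up to a bounded error, the projective dimension of this module is proportional to the least $j$ with $\Phi^{\otimes j}\otimes_RV=0$ (Theorem~\ref{t:simulation}). So although the quiver of a $\J$-trivial monoid is found by inspecting its multiplication table, its higher homological algebra contains the iteration of any such functor.

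Our main tool is stable homotopy theory, which is what removes the sums and scalars. We first realize $\Phi$ by a diagram of finite spectra, rather than by a complex of vector spaces. After suspension this is a diagram of finite complexes. It can be triangulated, and its simplices become elements of the monoid.

Several ingredients have earlier sources. The homological dimensions of square-zero extensions were studied by Palm\'er and Roos~\cite{PR}, and in derived terms by Minamoto and Yamaura~\cite{MY}. Neeman, Ranicki and Schofield showed how to recover a finitely presented algebra by localizing a finite dimensional one~\cite{NRS}. Replacing a direct summand $E$ by $E\oplus\Sigma E$ is a device familiar from work of Thomason~\cite{Th97}. The plan of feeding a functor with unbounded annihilation times through these three devices is, as we understand it, also that of~\cite{OAI}, and we claim no novelty for it. Our contribution is its realization by a monoid acting on finite sets, uniformly in the field. No result of~\cite{OAI} is used.

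Section~\ref{s:algebras} treats square-zero extensions of algebras. Section~\ref{s:monoids} introduces the corresponding monoids and explains how to pass from diagrams of spaces to diagrams of sets. The results on finitistic dimension are stated in Section~\ref{s:results}. Section~\ref{s:proof} proves the general theorem and then deduces them.

\section{Finite dimensional algebras and square-zero extensions}\label{s:algebras}

Throughout, $k$ is a field. Modules over finite dimensional algebras are finite dimensional, and are left modules unless we say otherwise. Complexes are graded homologically, so that for a module $N$ the complex $N[i]$ lies in degree $i$.

\subsection{Finitistic dimension}
The (left, little) \emph{finitistic dimension} of a finite dimensional algebra $A$ is the supremum of the projective dimensions $\pd_AN$ of those $A$-modules $N$ for which $\pd_AN<\infty$. The right finitistic dimension is defined using right modules. Minimal projective resolutions show that, for $N\neq0$,
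\begin{equation}\label{e:pd}
\pd_AN=\sup\{i\mid \Tor_i^A(A/\rad A,N)\neq0\}.
\end{equation}

\subsection{Square-zero extensions}
Let $B$ be a finite dimensional algebra and $W$ a finite dimensional $B$-bimodule. The algebra $A=B\ltimes W$ is $B\oplus W$ with $W^2=0$. We regard $B$-modules as $A$-modules annihilated by $W$. The following is a form of the known dimension formulas~\cite{PR,MY}; we give the short proof.

\begin{Prop}\label{p:squarezero}
Suppose that $B$ has global dimension at most $g<\infty$, and put $F=W\Lotimes_B-$. For a non-zero $B$-module $N$, let
\[\delta(N)=\sup\{i+j\mid j\geq0,\ H_i(F^jN)\neq0\}.\]
Then $\delta(N)\leq\pd_AN\leq\delta(N)+g$.
\end{Prop}
\begin{proof}
Grade $A$ by giving $B$ weight $0$ and $W$ weight $1$. For a bounded complex $N$ of $B$-modules, placed in weight $0$, the complex $\Theta(N)=B\Lotimes_AN$ is the direct sum of its components $\Theta(N)_j$ of weight $j\geq0$. Let $P\to N$ be a bounded projective resolution over $B$. There is an exact sequence of complexes of graded $A$-modules
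\[0\longrightarrow W\otimes_BP\longrightarrow A\otimes_BP\longrightarrow P\longrightarrow0.\]
Its first term is annihilated by $W$ and represents $FN$, placed in weight $1$. Its middle term consists of projective $A$-modules, so $B\Lotimes_A-$ takes it to $P$, in weight $0$. Comparing weights in the resulting triangle gives $\Theta(N)_0\cong N$ and $\Theta(N)_j\cong\Theta(FN)_{j-1}[1]$ for $j\geq1$. Hence
\[B\Lotimes_AN\cong\bigoplus_{j\geq0}(F^jN)[j].\]

For a module $N$, it follows that $\delta(N)=\sup\{i\mid\Tor^A_i(B,N)\neq0\}$, which gives the first inequality. Put $S=A/\rad A=B/\rad B$. Then $S\Lotimes_AN\cong S\Lotimes_B\Theta(N)$ has no homology above degree $\delta(N)+g$, and \eqref{e:pd} gives the second inequality.
\end{proof}

\section{Monoids built from directed categories}\label{s:monoids}

A monoid $M$ is \emph{$\J$-trivial} if distinct elements of $M$ generate distinct two-sided ideals. The algebra of a finite $\J$-trivial monoid is split basic over every field~\cite{DHST,MS}.

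\subsection{Directed categories and bisets}
We call a category $\cC$ \emph{directed} if it is finite and has no oriented cycle of non-identity morphisms, loops included. These are the finite skeletal locally trivial categories of~\cite{MS}. A composite of non-identity morphisms in $\cC$ is never an identity. We write $\dim\cC$ for the greatest length of a composable sequence of non-identity morphisms. The nerve of $\cC$ is then a finite simplicial set of dimension $\dim\cC$.

Modules over the category algebra $k\cC$ are the same as functors from $\cC$ to finite dimensional vector spaces. The global dimension of $k\cC$ is at most $\dim\cC$, as one sees from the normalized bar resolution relative to the span of the identities.

If $\Omega$ is a pointed set, then $k_0\Omega$ denotes $k\Omega$ modulo the span of the base point. If $\Omega$ is a set, then $\Omega_+$ is $\Omega$ with a base point adjoined. A \emph{biset} over a directed category $\cB$ is a functor $X$ from $\cB\times\cB^{op}$ to finite pointed sets. It gives a $k\cB$-bimodule $k_0X=\bigoplus_{b,b'}k_0X(b,b')$.

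Define a monoid $M(\cB,X)$ as follows. Its elements are an identity $1$, a zero $0$, the morphisms of $\cB$, and the elements other than the base point of the sets $X(b,b')$, which we take to be disjoint. We think of an element of $X(b,b')$ as an arrow $b'\to b$. Products are given by the composition in $\cB$ and by its two actions on $X$ whenever these are defined, base points being read as $0$. All remaining products of elements other than $1$ are $0$. In particular, the product of two elements of $X$ is $0$.

\begin{Prop}\label{p:monoid}
The monoid $M=M(\cB,X)$ is $\J$-trivial, and
\[kM\cong(k\cB\ltimes k_0X)\times k\times k.\]
\end{Prop}
\begin{proof}
Let $I$ consist of all elements of $M$ other than $1$ and the identity morphisms $1_b$. This is an ideal. It is nilpotent, since a non-zero product contains at most one factor from $X$ and $\cB$ is directed. Suppose that $m,m'\neq0$, with $m'=umv$ and $m=u'm'v'$. Then $m=(u'u)^im(vv')^i$ for all $i$, whence $u,v\notin I$. Therefore $umv\in\{m,0\}$, and so $m'=m$.

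The zero of $M$ is a central idempotent of $kM$ that splits off a factor $k$. In the quotient by this factor, $\sum_b1_b$ is a central idempotent. It generates the ideal $k\cB\ltimes k_0X$, which has codimension one.
\end{proof}

\begin{Rmk}\label{r:sets}
Let $\Omega$ be a functor from $\cB$ to finite pointed sets. The wedge $\bigvee_b\Omega(b)$ is a finite $M$-set: a morphism with domain $b$ acts on $\Omega(b)$ through $\Omega$ and sends everything else to the base point, while $0$ and the elements of $X$ send everything to the base point. Its linearization is the direct sum of the $k\cB$-module $k_0\Omega$ and the trivial $kM$-module. The latter is projective because $M$ has a zero.
\end{Rmk}

\subsection{Semi-simplicial objects}
Let $\Delta_d$ be the directed category with objects $[m]=\{0,\ldots,m\}$, for $0\leq m\leq d$, and with one morphism $[m]\to[n]$ for each order-preserving injection of $[n]$ into $[m]$. A module $N$ over $k[\cC\times\Delta_d]$ consists of $k\cC$-modules $N_0,\ldots,N_d$ and face maps between them. Let $C(N)$ be the complex of $k\cC$-modules with these terms whose differential is the alternating sum of the faces.

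Forming $C(N)$ involves signs and sums, but it is the derived functor of an operation defined by sets. Put
\begin{equation}\label{e:Pi}
\Pi\bigl(c,(c',[m])\bigr)=\cC(c',c)_+,
\end{equation}
where the morphisms of $\Delta_d$ act as identity maps. Then $k_0\Pi$ is a $k\cC$-$k[\cC\times\Delta_d]$-bimodule.

\begin{Lemma}\label{l:moore}
One has $k_0\Pi\Lotimes_{k[\cC\times\Delta_d]}N\cong C(N)$.
\end{Lemma}
\begin{proof}
The bimodule $k_0\Pi$ is $k\cC\otimes_k\underline k$, where $\underline k$ is the constant right $k\Delta_d$-module. The projective right modules $k\Delta_d(-,[n])$, for $0\leq n\leq d$, form a resolution of $\underline k$ under the alternating sums of faces. Indeed, the value of this complex at $[m]$ is the simplicial chain complex of an $m$-simplex. Tensoring the resolution with $N$ over $k\Delta_d$ gives $C(N)$.
\end{proof}

\subsection{Diagrams of finite complexes}
We use the language of $\infty$-categories~\cite{HTT,HA} to handle homotopy coherent diagrams. Let $\cS_*$, $\Sp$ and $D(k)$ denote the $\infty$-categories of pointed spaces, finite spectra and complexes of vector spaces. If $\cC$ is a directed category, then $\Fun(\cC,D(k))$ is the derived $\infty$-category of $k\cC$; see~\cite[Proposition~1.3.4.25]{HA}. In particular, a functor $Y\colon\cC\to\cS_*$ has a reduced chain complex $\widetilde C_*(Y;k)$ in the derived category of $k\cC$.

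The next proposition triangulates such a diagram. The uniformity of $d$ will allow a single monoid to act on all of our sets.

\begin{Prop}\label{p:triangulate}
Let $\cK$ be a directed category and let $e\geq0$. There is an integer $d$ with the following property. Let $Y\colon\cK^{op}\to\cS_*$ be a functor whose values are equivalent to finite CW complexes of dimension at most $e$. Then there is a functor $U$ from $\cK^{op}\times\Delta_d$ to finite pointed sets such that:
\begin{enumerate}
\item each $U(-,[m])$ is a finite wedge of functors $\cK(-,\kappa)_+$;
\item for every field $k$, one has $C(k_0U)\cong\widetilde C_*(Y;k)$ in the derived category of $k\cK^{op}$.
\end{enumerate}
Every larger integer has the same property.
\end{Prop}
\begin{proof}
Let $\varphi\colon J\to\cK$ be a functor from a directed category. Denote by $\kappa/J$ the comma category of pairs $(j,\kappa\to\varphi(j))$, and by $Y_J(\kappa)$ its nerve. Then $Y_J$ is a functor on $\cK^{op}$ whose values are finite simplicial sets of dimension at most $\dim J$.

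We first show that free cells can be attached to $Y_J$ by enlarging $J$. Fix $\kappa$ and a finite family of maps $S^{n-1}\to|Y_J(\kappa)|$, indexed by a set $L$. By simplicial approximation~\cite{Kan}, each of them is represented by a simplicial map on an iterated subdivision of the boundary of the $n$-simplex. It is therefore represented by a functor $P_l\to\kappa/J$, where $P_l$ is a finite poset whose nerve triangulates $S^{n-1}$. (If $n=0$, then $P_l$ is empty.) With $P=\coprod_{l\in L}P_l$, these data amount to a functor $f\colon P\to J$ and a natural family of morphisms $\eta_p\colon\kappa\to\varphi f(p)$.

Let $J'$ be the Grothendieck construction of $L\leftarrow P\xrightarrow{f}J$. It is obtained from $L\sqcup P\sqcup J$ by adding a morphism $p\to l$ for each $p\in P_l$, and a morphism $p\to j$ for each $\gamma\colon f(p)\to j$. This category is directed, contains $J$, and has dimension at most $\max(\dim J,0)+n$. Extend $\varphi$ to $J'$ by making it constant with value $\kappa$ on the full subcategory on $L$ and $P$, and by sending the morphism given by $\gamma$ to $\varphi(\gamma)\eta_p$. For each $\kappa'$, the category $\kappa'/J'$ is the Grothendieck construction of
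\[L\times\cK(\kappa',\kappa)\longleftarrow P\times\cK(\kappa',\kappa)\longrightarrow\kappa'/J.\]
By Thomason's theorem~\cite{Th79}, its nerve is naturally equivalent to the homotopy pushout of the nerves. So $Y_{J'}$ is obtained from $Y_J$ by attaching cells $D^n\times\cK(-,\kappa)$ along the given maps.

Next suppose that $Y_J\to Z$ is a map of diagrams of unpointed spaces, where the values of $Z$ are finite complexes of dimension at most $e$. List the objects of $\cK$ as $\kappa_1,\kappa_2,\ldots$, with no morphism $\kappa_i\to\kappa_l$ for $i<l$. Assume that the map is an equivalence at $\kappa_1,\ldots,\kappa_{l-1}$. A mapping cylinder exhibits $Z(\kappa_l)$, up to equivalence, as the result of attaching to $Y_J(\kappa_l)$ finitely many cells of dimension at most $\max(\dim J+1,e)$. Attach the corresponding free cells as above, treating all those of one dimension at the same time, and extend the map to $Z$ over them. As $\cK(\kappa_l,\kappa_l)$ is a point and $\cK(\kappa_i,\kappa_l)$ is empty for $i<l$, the new map is an equivalence at $\kappa_1,\ldots,\kappa_l$. By induction, $J$ can be enlarged until $Y_J\to Z$ is an equivalence. The final dimension of $J$ is bounded in terms of its initial dimension, $\cK$ and $e$.

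Apply this first to the empty category and the constant one-point diagram, obtaining $J_0$. Then apply it to the base point map $Y_{J_0}\to Y$, obtaining $J\supseteq J_0$. We have $\dim J\leq d$ for some $d$ depending only on $\cK$ and $e$.

Let $U(\kappa,[m])$ be the set of non-degenerate $m$-simplices of $Y_J(\kappa)$ that do not belong to $Y_{J_0}(\kappa)$, with a base point adjoined. Explicitly,
\[U(\kappa,[m])=\bigvee_{j_0\to\cdots\to j_m}\cK(\kappa,\varphi(j_0))_+,\]
where the wedge runs over the chains of non-identity morphisms of $J$ that do not lie in $J_0$. Faces of non-degenerate simplices are non-degenerate, because $J$ is directed. Sending the faces that lie in $Y_{J_0}(\kappa)$ to the base point therefore makes $U$ a functor on $\cK^{op}\times\Delta_d$, and (1) holds. The complex $C(k_0U)$ is the normalized chain complex of the pair $(Y_J,Y_{J_0})$, which proves (2). The same formula works for any larger $d$.
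\end{proof}

\section{The finitistic dimension for special classes of monoids}\label{s:results}

Here we state our results on finitistic dimension. They are proved at the end of Section~\ref{s:proof}.

\subsection{$\J$-trivial monoids}
The special classes whose quivers are described in~\cite{MS} fall into two groups. Bands have algebras of finite global dimension, as do orthogroups in good characteristic~\cite{Nico}. The algebras of finite EI-categories have finite finitistic dimension~\cite{Luck}. The remaining classes, namely the $\J$-trivial monoids, the $\R$-trivial monoids and $\pv{DG}$, all contain the following monoid.

\begin{Thm}\label{t:main}
There are a finite $\J$-trivial monoid $M$, finite $M$-sets $\Omega_1,\Omega_2,\ldots$ and positive integers $a,b$ such that
\[am-b\leq\pd_{kM}k\Omega_m\leq am+b\]
for all $m\geq1$ and all fields $k$. In particular, $kM$ has infinite finitistic dimension for every field $k$.
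\end{Thm}

The left and right finitistic dimensions need not be infinite together. The second part of the next result adapts to monoids a construction of Cummings~\cite{Cummings}.

\begin{Cor}\label{c:sides}
There are finite $\J$-trivial monoids $M'$ and $M''$ such that, for every field $k$:
\begin{enumerate}
\item the left and right finitistic dimensions of $kM'$ are both infinite;
\item the left finitistic dimension of $kM''$ is infinite and its right finitistic dimension is zero.
\end{enumerate}
\end{Cor}

\subsection{Binomial algebras}
The theorem of Green, Kirkman and Kuzmanovich~\cite{GKK} says that $kQ/I$ has finite finitistic dimension if the admissible ideal $I$ is generated by paths. It does not extend to commutativity relations.

\begin{Cor}\label{c:binomial}
There are a finite quiver $Q$ and a finite set of relations, each of which is a path or a difference of two parallel paths, with the following property. Over every field $k$, the relations generate an admissible ideal $I$, and $kQ/I$ has infinite finitistic dimension.
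\end{Cor}

\section{Projective dimension over a $\J$-trivial monoid}\label{s:proof}

Fix a finitely presented unital ring $R$ and an $R$-bimodule $\Phi$ that is finitely generated and projective as a right module. We may write $\Phi=\varepsilon R^\ell$, where $\varepsilon\in M_\ell(R)$ is an idempotent. The left action is then given by a unital homomorphism
\[\alpha\colon R\longrightarrow\varepsilon M_\ell(R)\varepsilon.\]
For an $R$-module $V$, abbreviate $\Phi\otimes_RV=\varepsilon V^\ell$ to $\Phi V$, and put
\[\tau(V)=\inf\{j\geq0\mid\Phi^jV=0\}\in\mathbb N\cup\{\infty\}.\]

By a \emph{representation} of $R$ over $k$ we mean a $k\otimes_\ZZ R$-module of finite dimension over $k$. A \emph{lattice} is an $R$-module that is free of finite rank over $\ZZ$. The functor $\Phi$ preserves both classes and commutes with $k\otimes_\ZZ-$. Hence $\tau(k\otimes L)=\tau(L)$ for every lattice $L$.

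Our aim is to measure $\tau$ by projective dimension. We encode $R$-modules as representations of a directed category, realize $\Phi$ on these by a diagram of spectra, and then apply Proposition~\ref{p:triangulate}.

\subsection{The category of a presentation}
The ring $R$ has a presentation with a finite generating set $G$, containing symbols $\mathsf 0$ and $\mathsf 1$ that are set equal to $0$ and $1$, and with finitely many further relations, each of the form
\begin{equation}\label{e:relation}
\rho\colon\quad g_1g_2+g_3g_4=g_5\qquad(g_1,\ldots,g_5\in G).
\end{equation}
To obtain one, start from any finite presentation and move terms so that all coefficients are positive. Then introduce a generator for every partial product and partial sum.

Let $\cC$ be the category with objects $\mathsf s,\mathsf t,\mathsf z$ and one object for each relation $\rho$, whose non-identity morphisms are as follows.
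\begin{itemize}
\item One has $\cC(\mathsf s,\mathsf t)=G$.
\item There is one morphism $\mathsf s\to\mathsf z$ and one morphism $\mathsf z\to\mathsf t$. Their composite is $\mathsf 0$.
\item For $\rho$ as in \eqref{e:relation}, there are morphisms $\iota_1,\iota_2,\iota_3\colon\mathsf s\to\rho$ and $\pi_1,\pi_2,\pi_3\colon\rho\to\mathsf t$, with composites
\[(\pi_i\iota_j)_{i,j}=\begin{pmatrix}\mathsf 1&\mathsf 0&g_2\\ \mathsf 0&\mathsf 1&g_4\\ g_1&g_3&g_5\end{pmatrix}.\]
\end{itemize}
No three non-identity morphisms are composable. So associativity is automatic, and $\cC$ is directed of dimension $2$.

Let $E$ be an object of an additive category, equipped with a ring homomorphism $R\to\End(E)$. Define a functor $N(E)$ on $\cC$ by sending $\mathsf s$ and $\mathsf t$ to $E$, the object $\mathsf z$ to $0$, and each $\rho$ to $E\oplus E$. The elements of $G$ act through $R$, the morphisms $\iota_1,\iota_2$ and $\pi_1,\pi_2$ act as the inclusions and projections, and
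\[\iota_3\longmapsto\begin{pmatrix}g_2\\ g_4\end{pmatrix},\qquad\pi_3\longmapsto\begin{pmatrix}g_1&g_3\end{pmatrix}.\]
This is a functor by \eqref{e:relation}, and its construction commutes with additive functors. In particular, a representation $V$ of $R$ over $k$ gives a $k\cC$-module $N(V)$, which is zero only if $V=0$.

We need two lifting properties of $\cC$. The homotopy category of an $\infty$-category $\cE$ is denoted by $\mathrm h\cE$.

\begin{Lemma}\label{l:coherent}
Every functor $\cC\to\mathrm h\cE$ is induced by a functor $\cC\to\cE$.
\end{Lemma}
\begin{proof}
Choose an edge of $\cE$ representing the image of each non-identity morphism. For each composable pair of these, choose a $2$-simplex witnessing the composite. The nerve of $\cC$ has no non-degenerate simplices of higher dimension, so these choices define a simplicial map.
\end{proof}

Let $\cN$ be a stable subcategory of a small stable $\infty$-category $\cA$. We recall the properties of the Verdier quotient $\lambda\colon\cA\to\cA/\cN$ from~\cite[Theorem~I.3.3]{NS}. The $\infty$-category $\cA/\cN$ is stable, the functor $\lambda$ is exact and essentially surjective, and every exact functor that annihilates $\cN$ factors through $\lambda$. Moreover, every morphism $\lambda E\to\lambda E'$ is homotopic to $\lambda(w)^{-1}\lambda(f)$, for some $f\colon E\to E''$ and $w\colon E'\to E''$ with $\lambda(w)$ an equivalence.

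\begin{Lemma}\label{l:lift}
Every functor $Z\colon\cC\to\cA/\cN$ is equivalent to $\lambda T$ for some functor $T\colon\cC\to\cA$.
\end{Lemma}
\begin{proof}
We prove this for all directed categories $\cC$, by induction on the number of objects. Choose an object $c$ that is the domain of no non-identity morphism, and let $\cC'$ be the full subcategory on the other objects. The nerve of $\cC$ is obtained from that of $\cC'$ by attaching a cone on the nerve of the comma category $\cC'/c$. Thus extending a functor $T'$ from $\cC'$ to $\cC$ amounts to choosing a morphism out of the finite colimit $\operatorname{colim}_{\cC'/c}T'$.

By induction, $Z|_{\cC'}\simeq\lambda T'$ for some $T'$. Put $E=\operatorname{colim}_{\cC'/c}T'$. Since $\lambda$ preserves finite colimits, $Z$ is determined by a morphism $\lambda E\to Z(c)$. Up to an equivalence of its target, this morphism is $\lambda(f)$ for some $f\colon E\to E''$. Use $f$ to extend $T'$.
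\end{proof}

\subsection{A bimodule of finite spectra}
A functor $T\colon\cC\times\cC^{op}\to\Sp$ has a complex of chains $k\otimes T$, which is an object of the derived category of $k\cC$-bimodules.

\begin{Prop}\label{p:spectra}
There is a functor $T\colon\cC\times\cC^{op}\to\Sp$ such that, for every field $k$ and every representation $V$ of $R$ over $k$,
\[(k\otimes T)\Lotimes_{k\cC}N(V)\cong N(\Phi V)\oplus N(\Phi V)[1]\]
in the derived category of $k\cC$.
\end{Prop}
\begin{proof}
Let $\cA=\Fun(\cC^{op},\Sp)$, and define $h\colon\cC\to\cA$ by $h(c)=\Sigma^\infty\cC(-,c)_+$. Let $\cN$ be the stable subcategory generated by $h(\mathsf z)$ and the cofibers of the morphisms
\[h(\mathsf 1)\colon h(\mathsf s)\longrightarrow h(\mathsf t),\qquad\bigl(h(\iota_1),h(\iota_2)\bigr)\colon h(\mathsf s)\oplus h(\mathsf s)\longrightarrow h(\rho),\]
where $\rho$ runs over the relations. Let $\cE$ be the idempotent completion of $\cA/\cN$. It is stable, it contains $\cA/\cN$ as a full subcategory, and idempotents split in $\mathrm h\cE$; see~\cite[Corollary~1.1.3.7 and Lemma~1.2.4.6]{HA}.

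We claim that $R$ acts in $\mathrm h\cE$ on $E=\lambda h(\mathsf s)$. Identify $\lambda h(\mathsf t)$ with $E$ by means of the isomorphism $\lambda h(\mathsf 1)$, and omit $\lambda h$ from the notation for morphisms. Each $g\in G$ is then an endomorphism of $E$. The symbol $\mathsf 1$ is the identity, and $\mathsf 0$ is zero because it factors through $\lambda h(\mathsf z)=0$. For a relation $\rho$, the morphism $(\iota_1,\iota_2)$ is invertible, and the morphism with components $\pi_1,\pi_2$ is a left inverse for it. It follows that $\iota_1\pi_1+\iota_2\pi_2=1$, whence
\[g_5=\pi_3\iota_3=\pi_3(\iota_1\pi_1+\iota_2\pi_2)\iota_3=g_1g_2+g_3g_4.\]
This proves the claim.

Now $\varepsilon$ is an idempotent endomorphism of $E^\ell$ in $\mathrm h\cE$. Let $E'$ be its image, with $R$ acting through $\alpha$. By Lemma~\ref{l:coherent}, the functor $N(E')\colon\cC\to\mathrm h\cE$ is induced by a functor $Z\colon\cC\to\cE$. The object $E'\oplus\Sigma E'$ is the cofiber of $1-\varepsilon\colon E^\ell\to E^\ell$, and so belongs to $\cA/\cN$. Each value of $Z$ is a sum of at most two copies of $E'$. Therefore $Z\oplus\Sigma Z$ takes its values in $\cA/\cN$, and Lemma~\ref{l:lift} provides $T\colon\cC\to\cA$ with
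\[\lambda T\simeq Z\oplus\Sigma Z.\]
We view $T$ as a functor $\cC\times\cC^{op}\to\Sp$. No field has been used in its construction.

Let $V$ be a representation of $R$ over $k$. Consider the exact functor
\[\ev_V\colon\cA\longrightarrow D(k),\qquad\ev_V(P)=(k\otimes P)\Lotimes_{k\cC}N(V).\]
By the Yoneda lemma, $\ev_V\circ h\simeq N(V)$. The definition of $N(V)$ shows that $\ev_V$ annihilates the generators of $\cN$. As $D(k)$ is idempotent complete, $\ev_V$ induces an exact functor $\overline{\ev}_V\colon\cE\to D(k)$. This functor takes $E$ to $V$, compatibly with the actions of $R$. Hence it takes $E'$ to $\varepsilon V^\ell=\Phi V$, again compatibly with the actions.

It follows that $\overline{\ev}_V\circ Z$ has its values in degree zero and induces $N(\Phi V)$ on homotopy categories. The complexes with homology only in degree zero form a full subcategory of $D(k)$ equivalent to the ordinary category of vector spaces. So $\overline{\ev}_V\circ Z\simeq N(\Phi V)$ in $\Fun(\cC,D(k))$. We conclude that
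\[(k\otimes T)\Lotimes_{k\cC}N(V)\simeq\ev_V\circ T\simeq\overline{\ev}_V\circ(Z\oplus\Sigma Z)\simeq N(\Phi V)\oplus N(\Phi V)[1].\qedhere\]
\end{proof}

\subsection{The monoid}
We can now prove the general theorem.

\begin{Thm}\label{t:simulation}
Let $R$ be a finitely presented ring and let $\Phi$ be an $R$-bimodule that is finitely generated and projective as a right module. There are a finite $\J$-trivial monoid $M$, of the form $M(\cB,X)$, and positive integers $a,b$ with the following properties.
\begin{enumerate}
\item For every field $k$, there is an exact functor $N$ from representations of $R$ over $k$ to $kM$-modules such that, for $V\neq0$,
\[a\tau(V)-b\leq\pd_{kM}N(V)\leq a\tau(V)+b.\]
\item For every non-zero lattice $L$, there is a finite $M$-set $\Omega_L$ such that, for every field $k$,
\[a\tau(L)-b\leq\pd_{kM}k\Omega_L\leq a\tau(L)+b.\]
\end{enumerate}
In both cases the projective dimension is finite if and only if $\tau$ is finite.
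\end{Thm}
\begin{proof}
Let $T$ be as in Proposition~\ref{p:spectra}. The $\infty$-category $\Sp$ is the colimit of copies of the $\infty$-category of finite pointed complexes along the suspension functor. The nerve of $\cC\times\cC^{op}$ is a finite simplicial set, and so $T$ factors through a finite stage of this colimit. In other words, there are $n\geq0$ and a functor $Y$ from $\cC\times\cC^{op}$ to finite pointed complexes with $\Sigma^\infty Y\simeq\Sigma^nT$.

Choose $d$ large enough that Proposition~\ref{p:triangulate} applies to $Y$, with $\cK=\cC^{op}\times\cC$, and also to the pair $\cK=\cC^{op}$, $e=2$. Put $\cD=\cC\times\Delta_d$. We obtain a functor $U$ from $\cD\times\cC^{op}$ to finite pointed sets such that, for every $k$, the right $k\cC$-module $k_0U$ is projective and
\begin{equation}\label{e:U}
C(k_0U)\cong(k\otimes T)[n]
\end{equation}
in the derived category of $k\cC$-bimodules.

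Let $\cB=\cC\sqcup\cD$. Let $X$ be the biset over $\cB$ that is $U$ on $\cD\times\cC^{op}$, is the functor $\Pi$ of \eqref{e:Pi} on $\cC\times\cD^{op}$, and is a single point elsewhere. The monoid $M=M(\cB,X)$ is $\J$-trivial by Proposition~\ref{p:monoid}. By the same proposition, the projective dimension of a $k\cB$-module is the same over $kM$ as over $k\cB\ltimes k_0X$. The global dimension of $k\cB$ is at most $d+2$, so Proposition~\ref{p:squarezero} applies with $g=d+2$ and $F=k_0X\Lotimes_{k\cB}-$.

The functor $F$ takes a $k\cC$-module $N$ to the $k\cD$-module $k_0U\otimes_{k\cC}N$, in degree zero. By Lemma~\ref{l:moore}, it takes a $k\cD$-module $N'$ to the complex $C(N')$ of $k\cC$-modules. Thus \eqref{e:U} and Proposition~\ref{p:spectra} give
\[F^2N(V)\cong C(k_0U)\otimes_{k\cC}N(V)\cong N(\Phi V)[n]\oplus N(\Phi V)[n+1].\]
By induction,
\[F^{2j}N(V)\cong\bigoplus_{i=0}^jN(\Phi^jV)^{\oplus\binom ji}[jn+i].\]
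If $j\geq\tau(V)$, then $F^{2j}N(V)$ and $F^{2j+1}N(V)$ vanish. If $j<\tau(V)$, then the highest non-zero homology of $F^{2j}N(V)$ is in degree $j(n+1)$, and $F^{2j+1}N(V)$ has no homology above that degree. With $a=n+3$, we obtain for $V\neq0$ that
\begin{equation}\label{e:delta}
a(\tau(V)-1)\leq\delta(N(V))\leq a(\tau(V)-1)+1.
\end{equation}
This includes the assertion that $\delta(N(V))=\infty$ when $\tau(V)=\infty$. Part (1) follows from Proposition~\ref{p:squarezero}, with $b=a+d+6$.

Let $L$ be a non-zero lattice. The functor $H_2$ is an equivalence from the pointed homotopy category of finite wedges of $2$-spheres to the category of free abelian groups of finite rank. So $N(L)$ determines a functor $\cC\to\mathrm h\cS_*$ whose values are such wedges. By Lemma~\ref{l:coherent} it lifts to a functor $Y_L\colon\cC\to\cS_*$, and
\[\widetilde C_*(Y_L;k)\cong N(k\otimes L)[2]\]
for every $k$. By our choice of $d$, Proposition~\ref{p:triangulate} gives a functor $\Omega$ from $\cD$ to finite pointed sets with
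\[F(k_0\Omega)\cong C(k_0\Omega)\cong N(k\otimes L)[2].\]
Hence $\delta(k_0\Omega)=\delta(N(k\otimes L))+3$. Extend $\Omega$ to $\cB$ by one-point sets, and let $\Omega_L$ be the $M$-set of Remark~\ref{r:sets}. Then $k\Omega_L$ and $k_0\Omega$ have the same projective dimension. Since $\tau(k\otimes L)=\tau(L)$, part (2) follows from \eqref{e:delta} and Proposition~\ref{p:squarezero}, with the same $a$ and $b$.
\end{proof}

\subsection{A ring acting on strings}
It remains to find $R$ and $\Phi$ for which $\tau$ takes arbitrarily large finite values. Our lattices will be strings of basis vectors, with operators $x$ and $y$ that move one step forward and one step back, and $\Phi$ will delete the first vector. A diagonal operator $t$, which distinguishes the first vector from the others, lets us do this with finitely many relations.

Let $R$ be the algebra over $\ZZ[q,q^{-1}]$ with generators $x,y,t,u$ and relations
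\begin{equation}\label{e:R}
\begin{gathered}
xyx=x,\qquad yxy=y,\qquad tx=qxt,\qquad yt=qty,\\
t(1-xy)=1-xy,\qquad u(t-xy)=1=(t-xy)u.
\end{gathered}
\end{equation}
It is finitely presented as a ring. Put $p=xy$ and $r=yx$. These are idempotents, with $px=x=xr$ and $ry=y=yp$.

\begin{Lemma}\label{l:commute}
The elements $p,r,t,u$ commute with one another.
\end{Lemma}
\begin{proof}
We have $tp=qxty=xyt=pt$ and $qrt=ytx=qtr$. So $t$ commutes with $p$ and $r$. Moreover, $(t-1)(1-p)=0$ and $p(t-p)=p(t-1)$. Therefore
\[(1-p)rp\,(t-p)=(t-1)(1-p)rp=0,\]
and likewise $(t-p)\,pr(1-p)=0$. As $t-p$ is invertible, we deduce that $rp=prp=pr$. Finally, $u$ is the inverse of $t-p$, and so it commutes with $p$, $r$ and $t$.
\end{proof}

\begin{Lemma}\label{l:alpha}
There is a unital $\ZZ[q,q^{-1}]$-algebra homomorphism $\alpha\colon R\to pRp$ with
\[\alpha(x)=xp,\qquad\alpha(y)=py,\qquad\alpha(t)=xty,\qquad\alpha(u)=xuy.\]
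\end{Lemma}
\begin{proof}
Denote these four elements of $pRp$ by $x',y',t',u'$. We check the relations \eqref{e:R}, using Lemma~\ref{l:commute} and remembering that the identity of $pRp$ is $p$. The first four are
\begin{align*}
x'y'x'&=xprp=xp=x',\\
y'x'y'&=prpy=py=y',\\
t'x'&=xtrp=xtxy=qx^2ty=qx't',\\
y't'&=prty=xyty=qxty^2=qt'y'.
\end{align*}
If $w,w'$ commute with $r$, then $(xwy)(xw'y)=xww'y$. Since
\[p-x'y'=x(1-p)y\qquad\text{and}\qquad t'-x'y'=x(t-p)y,\]
the remaining relations follow by applying $w\mapsto xwy$ to the second line of \eqref{e:R}.
\end{proof}

Let $\Phi=pR$, with $R$ acting on the left through $\alpha$. It is projective and cyclic as a right module, and $\Phi V=pV$.

\begin{Prop}\label{p:strings}
For every $m\geq1$, there is a lattice $L$ with $\tau(L)=m$.
\end{Prop}
\begin{proof}
The ring
\[K=\ZZ[q]\Big/\Bigl(q\prod_{i=1}^m(q^i-1)-1\Bigr)\]
is defined by a monic polynomial of positive degree, and so is non-zero and free of finite rank over $\ZZ$. The elements $q$ and $q^i-1$, for $1\leq i\leq m$, are units of $K$. For $0\leq l\leq m$, let $L_l$ be the free $K$-module on $v_0,\ldots,v_{l-1}$. Put $v_{-1}=v_l=0$ and define
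\[xv_i=v_{i+1},\qquad yv_i=v_{i-1},\qquad tv_i=q^iv_i\qquad(0\leq i<l).\]
Then $xy$ annihilates $v_0$ and fixes the other basis vectors. The operator $t-xy$ is diagonal, with entries $1,q-1,\ldots,q^{l-1}-1$, and we let $u$ act as its inverse. The relations \eqref{e:R} hold, so $L_l$ is a lattice.

For $l\geq1$, the module $\Phi L_l=pL_l$ has basis $v_1,\ldots,v_{l-1}$. On this basis, $\alpha(x)$ moves one step forward, $\alpha(y)$ annihilates $v_1$ and moves the other vectors one step back, and $\alpha(t)v_i=q^{i-1}v_i$. Hence $\Phi L_l\cong L_{l-1}$. As $L_l=0$ only for $l=0$, we have $\tau(L_m)=m$.
\end{proof}

\subsection{Proofs of the results of Section~\ref{s:results}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:simulation} to the ring \eqref{e:R} and the bimodule $\Phi=pR$. Take $\Omega_m=\Omega_L$, where $L$ is the lattice of Proposition~\ref{p:strings}.
\end{proof}

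In the last two proofs, $M=M(\cB,X)$ is the monoid just obtained.

\begin{proof}[Proof of Corollary~\ref{c:sides}]
The monoid $M'=M\times M^{op}$ is $\J$-trivial and isomorphic to its opposite. If $N$ is a $kM$-module, then $N\otimes_kkM^{op}$ has the same projective dimension over $kM'$ as $N$ has over $kM$. This proves (1).

For (2), form $\cB''$ by adjoining to $\cB$ a new isolated object $\bar c$ for each object $c$. Form $X''$ by adjoining to $X$ an element of $X''(c,\bar c)$ and an element of $X''(\bar c,\bar c)$ for each $c$, and let all non-identity morphisms send the new elements to base points. Put $M''=M(\cB'',X'')$ and $A''=k\cB''\ltimes k_0X''$. The functor $F$ of Proposition~\ref{p:squarezero} is unchanged on modules supported on $\cB$. So $kM''$ has infinite left finitistic dimension.

Each new element of $X''$ spans a one-dimensional left ideal of $A''$, and every simple left $A''$-module is isomorphic to one of these ideals. Suppose that a right $A''$-module has a minimal projective resolution of length $i\geq1$. Let $S\subseteq A''$ be a simple left ideal. The map $P_i\otimes_{A''}S\to P_{i-1}\otimes_{A''}S$ is zero by minimality. It is also injective, being a restriction of the injective map $P_i\to P_{i-1}$. Thus $P_i\otimes_{A''}S=0$ for every simple module $S$, which forces $P_i=0$, a contradiction. Hence $A''$ has right finitistic dimension zero, and so does $kM''$ by Proposition~\ref{p:monoid}.
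\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:binomial}]
Let $I_0$ be the nilpotent ideal of $M$ consisting of all elements other than $1$ and the identity morphisms of $\cB$. Let $Q$ have the objects of $\cB$ as vertices and the elements of $I_0\setminus I_0^2$ as arrows. Apart from two isolated vertices, this is the quiver of $kM$ described in~\cite{DHST,MS}. Put $A=k\cB\ltimes k_0X$. This algebra has infinite finitistic dimension by Proposition~\ref{p:monoid} and Theorem~\ref{t:main}.

Since $I_0$ is nilpotent, evaluating paths in $M$ gives a surjection $kQ\to A$. Each path is sent to zero or to an element of the defining basis of $A$. The kernel $I$ is therefore spanned by the paths of value $0$ and the differences of paths with the same non-zero value. Two such paths are parallel, and if they are distinct then both have length at least two. Paths of value $0$ also have length at least two. If $I_0^\nu=\{0\}$ with $\nu\geq2$, then $I$ contains all paths of length $\nu$. So $I$ is admissible, and it is generated by those of the listed relations that involve only paths of length at most $\nu$. This finite set of relations does not depend on $k$.
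\end{proof}

\begin{Rmk}
The ring $R$ and the category $\cC$ are explicit, but the biset $X$ depends on choices of homotopies and subdivisions. We have not written down a multiplication table for $M$ or bounded its order. It would be interesting to find a small example, and to determine how few idempotents an example can have.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{Bass}
H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem{Cummings}
C.~Cummings, \emph{Left-right symmetry of finite finitistic dimension}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem{DHST}
T.~Denton, F.~Hivert, A.~Schilling and N.~M. Thi\'ery, \emph{On the representation theory of finite $\J$-trivial monoids}, S\'em. Lothar. Combin. \textbf{64} (2011), Art.~B64d.

\bibitem{GKK}
E.~L. Green, E.~Kirkman and J.~Kuzmanovich, \emph{Finitistic dimensions of finite dimensional monomial algebras}, J. Algebra \textbf{136} (1991), 37--50.

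\bibitem{GZH}
E.~L. Green and B.~Zimmermann-Huisgen, \emph{Finitistic dimension of Artinian rings with vanishing radical cube}, Math. Z. \textbf{206} (1991), 505--526.

\bibitem{Kan}
D.~M. Kan, \emph{On c.s.s.\ complexes}, Amer. J. Math. \textbf{79} (1957), 449--476.

\bibitem{Luck}
W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MSS}
S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.

\bibitem{MS}
S.~Margolis and B.~Steinberg, \emph{Quivers of monoids with basic algebras}, Compos. Math. \textbf{148} (2012), 1516--1560.

\bibitem{MY}
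H.~Minamoto and K.~Yamaura, \emph{Homological dimension formulas for trivial extension algebras}, J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem{NRS}
A.~Neeman, A.~Ranicki and A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

\bibitem{Nico}
W.~R. Nico, \emph{Homological dimension in semigroup algebras}, J. Algebra \textbf{18} (1971), 404--413.

\bibitem{NS}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{OAI}
OpenAI, \emph{An algebra of infinite little finitistic dimension}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PR}
I.~Palm\'er and J.-E. Roos, \emph{Explicit formulae for the global homological dimensions of trivial extensions of rings}, J. Algebra \textbf{27} (1973), 380--413.

\bibitem{Putcha}
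M.~S. Putcha, \emph{Complex representations of finite monoids. II. Highest weight categories and quivers}, J. Algebra \textbf{205} (1998), 53--76.

\bibitem{St1}
B.~Steinberg, \emph{Quiver presentations for band algebras are defined over the integers}, arXiv:2601.06587.

\bibitem{St2}
B.~Steinberg, \emph{Integral quiver presentations for $\R$-trivial semigroup algebras}, arXiv:2609.15874.

\bibitem{Th79}
R.~W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 91--109.

\bibitem{Th97}
R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
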